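# A Short Proof of the 3-Approximation for Exact Matching in Bipartite Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Exact Matching problem asks whether a graph with red and blue edges has a perfect matching with exactly $k$ red edges. In its optimization version, one seeks a perfect matching with as many red edges as possible, but at most $k$. Dürr, El Maalouly and Wulf (APPROX 2023) gave a deterministic polynomial-time 3-approximation for this version in bipartite graphs, with a long analysis of how alternating cycles intersect.

We prove their theorem in about a page. Our algorithm grows a subgraph one edge at a time and computes a perfect matching with the most red edges after each step. Its analysis is a single induction together with one application of Hall's theorem. The proof also applies to arbitrary nonnegative edge weights.

## 1 Introduction

An instance of Exact Matching (EM) consists of a graph $G$ with red and blue edges and an integer $k$. The question is whether some perfect matching of $G$ has exactly $k$ red edges. Papadimitriou and Yannakakis [10] posed the problem in 1982, and Mulmuley, Vazirani and Vazirani [8] solved it in randomized polynomial time. It has since been a standard test case for derandomization.

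Two recent preprints address exact deterministic algorithms. Du [1] announces a polynomial-time algorithm for bipartite graphs, through an extensive algebraic induction over the structure theory of braces. Goel [4] derives running time $2^{n^{o(1)}}$ for general $n$-vertex graphs from newly announced lower bounds for the permanent. We use neither result.

**Approximating EM.** One can relax either of the two requirements on the matching. Yuster [11] keeps exactly $k$ red edges and allows the matching to be one edge short of perfect. El Maalouly [3] keeps the matching perfect and obtains, on bipartite YES-instances, between $k/2$ and $3k/2$ red edges. Dürr, El Maalouly and Wulf [2] gave the first guarantee in which the matching is perfect and the bound $k$ is respected. They considered the following problem, where $r(M)$ is the number of red edges of $M$.

> **Exact Matching Optimization (EM-opt)**
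>
> **Input:** A graph $G$ with red and blue edges, and an integer $k$.
>
> **Task:** Among the perfect matchings $M$ of $G$ with $r(M)\le k$, find one that maximizes $r(M)$.

**Our contribution.** We give a short, self-contained proof of the main theorem of [2], using a different algorithm.

**Theorem 1.** *EM-opt has a deterministic polynomial-time 3-approximation algorithm on bipartite graphs. That is, the algorithm reports "infeasible" if no perfect matching has at most $k$ red edges. Otherwise it returns a perfect matching $M$ with $k^*/3\le r(M)\le k^*$, where $k^*$ is the optimal value.*

The idea is to assemble a graph that contains an optimal solution, so gradually that the maximum number of red edges in a perfect matching cannot jump from at most $k/3$ to more than $k$. We insert feasible perfect matchings one after another, edge by edge. After each insertion, every perfect matching of the current graph is covered by three others: two perfect matchings of the previous graph, and the one being inserted. This is where the factor 3 comes from.

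## 2 Preliminaries

### 2.1 Definitions and notation

Throughout, $G=(A\sqcup B,E)$ is a bipartite graph with at least one vertex. All subgraphs are spanning, and we identify them with their edge sets. For $S\subseteq E$, let $r(S)$ be the number of red edges in $S$. For a subgraph $H$, we write $H+f$ for $H\cup\{f\}$, and $\Gamma_H(X)$ for the set of neighbors in $H$ of a set $X\subseteq A$. If $H$ has a perfect matching, put
$$\mu(H):=\max\{r(M): M\text{ is a perfect matching of }H\}.$$
For a function $b$ on the vertices, $b(X)$ denotes $\sum_{v\in X}b(v)$.

### 2.2 Two classical tools

The Hungarian method [6, 9] finds a perfect matching of minimum or maximum weight in a bipartite graph, or reports that there is no perfect matching, in deterministic polynomial time.

Hall's theorem [5] states that a bipartite graph with sides of equal size has a perfect matching if and only if every subset of the first side has at least as many neighbors as elements. We use it in the following standard form.

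**Observation 2.** *Let $H$ be a bipartite graph on $A\sqcup B$, and let $b$ assign a positive integer to each vertex. Suppose that $b(A)=b(B)$ and that $b(X)\le b(\Gamma_H(X))$ for all $X\subseteq A$. Then there is a multiset of edges of $H$ in which every vertex $v$ has degree $b(v)$.*

*Proof.* Replace each vertex $v$ by $b(v)$ copies, and join all copies of $u$ to all copies of $v$ whenever $uv\in H$. A set of copies whose originals form $X\subseteq A$ has at most $b(X)$ elements and exactly $b(\Gamma_H(X))$ neighbors. So the new graph has a perfect matching by Hall's theorem. The corresponding edges of $H$ form the required multiset. ∎

### 2.3 Previous ideas

The algorithm of [2] first improves a perfect matching along alternating cycles, which it finds by a dynamic program from [3]. When this stalls, it tries, for each red edge $e$, a perfect matching $M^e$ that contains $e$ and has the fewest red edges. To show that one of the two phases succeeds, the analysis classifies how other cycles jump along a distinguished cycle. It then applies an interpolation argument and merges cycles until their weights yield a contradiction.

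We take from [2] the matchings $M^e$ and the observation that $r(M^e)\le k$ whenever $e$ lies in an optimal solution. We need neither the dynamic program nor any of the lemmas on cycles. Our gradual construction of a subgraph is inspired by ear decompositions, and the count in Section 3.1 is a variant of the classical Hall-type characterization of elementary bipartite graphs. Both topics are treated in [7, Chapter 4], but no result about them is needed here.

## 3 A 3-approximation of Exact Matching

> **Algorithm 1**
>
> **Input:** A red-blue bipartite graph $G$ and an integer $k$.
>
> 1. For each edge $e$ that lies in a perfect matching of $G$, compute a perfect matching $M^e\ni e$ with the fewest red edges. Let $L_1,\dots,L_t$ be those $M^e$ that have at most $k$ red edges. If $t=0$, output "infeasible" and stop.
> 2. Set $H\leftarrow L_1$. For $i=2,\dots,t$, and for each edge $f\in L_i$ not yet in $H$: add $f$ to $H$, and compute a perfect matching of $H$ with the most red edges.
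> 3. Call a perfect matching computed in Step 1 or 2 a *candidate* if it has at most $k$ red edges. Output a candidate with the most red edges.

To find $M^e$, delete the two ends of $e$ and apply the Hungarian method to the remaining graph. The whole algorithm makes at most $2|E|$ calls to this method, so it runs in deterministic polynomial time.

Its correctness rests on the following lemma, which we prove in Section 3.1.

**Lemma 3.** *Let $H$ be a bipartite graph on $A\sqcup B$ that has a perfect matching. Let $f$ be an edge between $A$ and $B$, and let $N$ be a perfect matching of $H+f$. Suppose that $F\subseteq N$ and that each edge of $F$ lies in some perfect matching of $H$. Then $F$ is contained in the union of two perfect matchings of $H$.*

*Proof of Theorem 1.* If the instance is infeasible, then $t=0$ and the algorithm answers correctly. Otherwise let $M^*$ be an optimal solution, so that $r(M^*)=k^*\le k$. Each $e\in M^*$ satisfies $r(M^e)\le r(M^*)\le k$, so $M^e$ is one of the $L_i$. Hence $t\ge1$, and $H$ contains $M^*$ at the end of Step 2.

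Let $a$ be the number of red edges in the output. The output is feasible, so $a\le k^*$. Every candidate has at most $a$ red edges, and in particular $r(L_i)\le a$ for all $i$. If $3a>k$, then $a>k^*/3$ and we are done. So assume that $3a\le k$. We claim that
$$\mu(H)\le a\qquad\text{throughout Step 2.}$$

This holds at the start, when $H=L_1$. Suppose that it holds for $H$, that the next edge to be added is $f\in L_i$, and that $N$ is the perfect matching then computed in $H+f$. We have
$$L_1\cup\dots\cup L_{i-1}\subseteq H\qquad\text{and}\qquad N\subseteq L_1\cup\dots\cup L_i .$$
So every edge of $F:=N\setminus L_i$ lies in one of $L_1,\dots,L_{i-1}$, and these are perfect matchings of $H$. By Lemma 3, two perfect matchings of $H$ cover $F$. Therefore
$$r(N)\;\le\; r(F)+r(L_i)\;\le\;2\mu(H)+a\;\le\;3a\;\le\;k .$$
Thus $N$ is a candidate, and so $\mu(H+f)=r(N)\le a$. This proves the claim.

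The final graph $H$ contains $M^*$, so $k^*\le\mu(H)\le a$. In this case the output is optimal. ∎

### 3.1 Covering by two perfect matchings

*Proof of Lemma 3.* We extend $F$ to a multiset of edges of $H$ in which every vertex has degree 2. To this end, let $b(v)=1$ if $v$ is covered by $F$, and $b(v)=2$ otherwise. We check the hypotheses of Observation 2.

Since $H$ has a perfect matching, $|A|=|B|$, and so $b(A)=2|A|-|F|=b(B)$.

Now fix $X\subseteq A$. Put $Y:=\Gamma_H(X)$ and $d:=|Y|-|X|$. Again because $H$ has a perfect matching, $d\ge0$. Let $s$ be the number of edges of $F$ between $A\setminus X$ and $Y$. As $F\subseteq H$, every edge of $F$ with an end in $X$ has its other end in $Y$. Hence $F$ covers exactly $s$ more vertices in $Y$ than in $X$, which gives
$$b(Y)-b(X)=2d-s .$$
We must show that $s\le2d$.

- If $d=0$, every perfect matching of $H$ matches $X$ onto $Y$, and so it uses no edge between $A\setminus X$ and $Y$. Each edge of $F$ lies in such a matching. Hence $s=0$.
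- If $d\ge1$, we use that all edges of $N$ except possibly $f$ belong to $H$. So $N$ matches at least $|X|-1$ vertices of $X$ into $Y$. This leaves at most $d+1$ vertices of $Y$ for $N$ to match with $A\setminus X$. Since $F\subseteq N$, we get $s\le d+1\le2d$.

Observation 2 now gives a multiset of edges of $H$ with degrees $b$. Adding $F$ to it yields a 2-regular bipartite multigraph. This is a disjoint union of even cycles, possibly of length two. Taking alternate edges along each cycle splits it into two perfect matchings of $H$, whose union contains $F$. ∎

## 4 Conclusion

The proof shows slightly more than Theorem 1 states. The output is either optimal or has more than $k/3$ red edges. Moreover, the only property of $r$ that we used is that it is a sum of nonnegative edge weights. So, for nonnegative integer weights encoded in binary, Algorithm 1 is a polynomial-time 3-approximation for the heaviest perfect matching of weight at most $k$ in a bipartite graph.

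The analysis uses bipartiteness only in Lemma 3, where it is essential. For $m\ge2$, let $H$ have vertices $u_1,\dots,u_m,v_0,\dots,v_{m+1}$ and edges
$$u_jv_{j-1},\quad u_jv_j,\quad u_jv_{j+1},\quad v_{j-1}v_{j+1}\qquad(1\le j\le m).$$
The $u_j$ are pairwise nonadjacent, so a perfect matching uses exactly one edge $v_{j-1}v_{j+1}$. Working inwards from $v_0$ and $v_{m+1}$, one finds that each choice of $j$ has a unique completion, consisting of $u_iv_{i-1}$ for $i<j$, the edge $u_jv_j$, and $u_iv_{i+1}$ for $i>j$. Thus every edge of $F=\{u_1v_1,\dots,u_mv_m\}$ lies in a perfect matching of $H$, but covering $F$ takes $m$ of them. Yet $F+f$ is a perfect matching of $H+f$ for $f=v_0v_{m+1}$. An approximation for general graphs, which was asked for in [2], would therefore need a further idea.
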